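\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mP}{\mathcal P}

\title[Energy ground states: a short proof]{A short proof of the sharp existence of energy ground states for a quasi-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeanjean, Zhang and Zhong determined the masses $a=\|u\|_2^2$ for which
$$-\Delta u-\Delta(u^2)u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N,\qquad 4+\tfrac4N<p<2\cdot2^*,$$
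has an energy ground state. Every mass is possible if $N\le4$. If $N\ge5$, exactly the masses up to that of the zero-mass solution $u_0$ are possible. We give a short proof of this result, including the properties of the ground state level, the sign of the multiplier and the symmetry of all ground states. The main point is to allow $a=\infty$ in the constraint $\|u\|_2^2\le a$. One minimization argument then produces both the ground states and $u_0$, and the threshold follows from an inclusion of sets. No analysis of the limit $\lambda\to0^+$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns standing waves $\psi(t,x)=e^{i\lambda t}u(x)$ of the quasi-linear Schr\"odinger equation
$$i\partial_t\psi+\Delta\psi+\Delta(|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^+\times\R^N,$$
a model for superfluid films and plasmas; see \cite{CJS}. The real profile $u$ has to solve
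\begin{equation}\label{eq}
-\Delta u-\Delta(u^2)u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}

For a given frequency $\lambda$, the change of unknown of \cite{CJ,LWW} turns Eq.~\eqref{eq} into a semilinear problem. Here the mass is given instead, and $\lambda$ is one of the unknowns. Write
$$A(u):=\|\nabla u\|_2^2,\qquad V(u):=\int_{\R^N}u^2|\nabla u|^2=\tfrac14\|\nabla(u^2)\|_2^2,\qquad B(u):=\|u\|_p^p,$$
and $X:=\{u\in H^1(\R^N):V(u)<\infty\}$. One looks for critical points of the energy
$$I(u):=\tfrac12A(u)+V(u)-\tfrac1pB(u)\qquad\text{on}\qquad \mS_a:=\{u\in X:\|u\|_2^2=a\}.$$
Throughout, $N\ge1$ and $p$ lies in the mass supercritical range
$$4+\tfrac4N<p<2\cdot2^*,$$
where $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. Thus $\sigma:=\frac{N(p-2)}2>N+2$, and $I$ is unbounded below on $\mS_a$. By the Pohozaev and Nehari identities (see \cite{CJS,GN}), all nontrivial solutions in $X$ belong to
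$$\mP:=\{u\in X\setminus\{0\}:P(u)=0\},\qquad P(u):=A(u)+(N+2)V(u)-\tfrac\sigma pB(u).$$
An \emph{energy ground state} of mass $a$ is a minimizer of $I$ on $\mP\cap\mS_a$. We shall prove that such a function solves Eq.~\eqref{eq}, so it has the least energy among the solutions of mass $a$.

Li and Zou \cite{LZ} treated the supercritical problem by perturbation, and Zhang, Chen and Wang \cite{ZCW} by minimization on $\mP\cap\mS_a$. Both works need $p\le2^*$, hence $N\le3$. Jeanjean, Zhang and Zhong \cite{JZZ} settled the whole range of $p$ in every dimension. They found that for $N\ge5$ there is a threshold, namely the mass of the positive solution $u_0$ with $\lambda=0$. A threshold of this kind had appeared for competing semilinear powers in \cite{BFG}. Later work on general nonlinearities includes \cite{CRSZ,GZ} and, for the zero-mass equation, \cite{LTW}.

We reprove the existence theorems of \cite{JZZ}. As in that paper, and following Bieganowski and Mederski \cite{BM}, we minimize under the relaxed constraint $\|u\|_2^2\le a$. The argument is shortened in four places.

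\begin{itemize}
\item \emph{The threshold.} In \cite{JZZ} the level of $u_0$ is identified by two contradiction arguments. They send $a\to\infty$ and apply the theorem of Genoud and Rota Nodari \cite{GN} on the convergence of positive solutions as $\lambda\to0^+$. We take $a=\infty$. The existence proof is unchanged and the multiplier vanishes, so the minimizer is $u_0$. It then minimizes on every smaller constraint set that contains it.
\item \emph{The multiplier.} In \cite{JZZ} the equation is quoted from \cite{ZCW}, and the sign of $\lambda$ is studied separately. One first variation gives us both.
\item \emph{Continuity of the level.} A scaling inequality replaces two arguments with sequences.
\item \emph{Symmetry.} In \cite{JZZ} there are three cases: moving planes for $\lambda>0$ and $N\ge2$, an ODE result for $N=1$, and the Brothers--Ziemer theorem for $\lambda=0$. One reflection argument covers them all.
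\end{itemize}

The individual tools are known. Maximizing along dilations to remove the constraint $P=0$ is used, for instance, in \cite{JL}. Compactness through Helly's theorem is found in \cite{Lieb}, and minimization in $D^{1,2}$ for zero-mass equations in \cite{BL}. The combination of polarization with the strong maximum principle comes from \cite{BWW,MVS}, and the use of bisecting hyperplanes from \cite{Lopes,Maris}. The paper \cite{JZZ} also describes the limiting profiles of the ground states, a separate question which we do not treat.

\section{Main results}

For $0<a<\infty$ let $D_a:=\{u\in X:\|u\|_2^2\le a\}$, and put
\begin{equation}\label{Ma}
\mP_a:=\{u\in D_a\setminus\{0\}:P(u)=0\},\qquad M_a:=\inf_{\mP_a}I .
\end{equation}
We call a function \emph{bell-shaped} if, after a translation and possibly a change of sign, it is positive, radial and strictly decreasing in $|x|$. The two theorems below are those of \cite[Theorems 2.1 and 2.3]{JZZ}.

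\begin{theorem}\label{th1}
Let $1\le N\le4$ and $4+\frac4N<p<2\cdot2^*$.
\begin{itemize}
\item[(i)] The map $a\mapsto M_a$ is continuous on $(0,\infty)$.
\item[(ii)] It is strictly decreasing on $(0,\infty)$.
\item[(iii)] Energy ground states exist for every $a>0$. Each of them is bell-shaped and solves Eq.~\eqref{eq} with some $\lambda>0$.
\end{itemize}
\end{theorem}

If $N\ge5$, then $p>4>2^*$. To state the result in this case one needs the following known fact, which defines the threshold. See \cite{AW} and \cite[Theorem 1.3(iii)]{GN}; the uniqueness rests on the ODE analysis of \cite{Tang}.

\begin{proposition}\label{zero}
Let $N\ge3$ and $2^*<p<2\cdot2^*$. For $\lambda=0$, Eq.~\eqref{eq} has exactly one positive, radially decreasing solution $u_0$ in $D^{1,2}(\R^N)\cap L^p(\R^N)$, and $u_0(x)=O(|x|^{2-N})$ at infinity.
\end{proposition}

For $N\ge5$ the number $a_0:=\|u_0\|_2^2$ is therefore finite.

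\begin{theorem}\label{th2}
Let $N\ge5$ and $4+\frac4N<p<2\cdot2^*$.
\begin{itemize}
\item[(i)] The map $a\mapsto M_a$ is continuous on $(0,\infty)$.
\item[(ii)] It is strictly decreasing on $(0,a_0]$ and constant on $[a_0,\infty)$.
\item[(iii)] Energy ground states exist for every $a\in(0,a_0)$. Each of them is bell-shaped and solves Eq.~\eqref{eq} with some $\lambda>0$.
\item[(iv)] The energy ground states of mass $a_0$ are exactly the functions $\pm u_0(\cdot-y)$, $y\in\R^N$. Their multiplier is $0$.
\item[(v)] No energy ground state has mass $a>a_0$.
\end{itemize}
\end{theorem}

\begin{remark}
Proposition \ref{zero} enters only to recognize a minimizer with $\lambda=0$ as $u_0$, and only for $N\ge5$. Otherwise the proofs use textbook material: the Sobolev, Gagliardo--Nirenberg and P\'olya--Szeg\H{o} inequalities, Helly's theorem, interior elliptic regularity and the strong maximum principle.
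\end{remark}

\section{Preliminaries}

When $N\ge5$ we also allow $a=\infty$. We set
$$D_\infty:=\{u\in L^{2^*}(\R^N):\nabla u\in L^2(\R^N),\ V(u)<\infty\}$$
and define $\mP_\infty$ and $M_\infty$ by Eq.~\eqref{Ma}. Then $D_a\subset D_\infty$ for all $a$. We call $a$ \emph{admissible} if $0<a<\infty$, or if $a=\infty$ and $N\ge5$. A \emph{minimizer for $M_a$} is a function $u\in\mP_a$ with $I(u)=M_a$. The letters $K$ and $c$ denote positive constants.

\subsection{A Gagliardo--Nirenberg type inequality}

\begin{lemma}\label{GN}
Let $a$ be admissible and $4+\frac4N<q<2\cdot2^*$. There are $K>0$ and $\gamma>1$ such that
$$\|u\|_q^q\le K\big(A(u)+V(u)\big)^\gamma\qquad\text{for all }u\in D_a.$$
\end{lemma}

\begin{proof}
If $a<\infty$, apply to $f=u^2$ the Gagliardo--Nirenberg inequality
$$\|f\|_{q/2}^{q/2}\le K\|f\|_1^{q/2-2\gamma}\|\nabla f\|_2^{2\gamma},\qquad \gamma=\tfrac{N(q-2)}{2(N+2)}>1 .$$
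If $a=\infty$, then $2^*<q<2\cdot2^*$, so $|u|^q\le|u|^{2^*}+(u^2)^{2^*}$. Sobolev's inequality holds for functions that vanish at infinity and have gradient in $L^2$ \cite[Theorem 8.3]{LL}. Applied to $u$ and to $u^2$, it gives the claim with $\gamma=2^*/2$.
\end{proof}

\subsection{The dual equation}

As in \cite{CJ,LWW}, let $G(t):=\int_0^t\sqrt{1+2\tau^2}\,d\tau$, an odd, increasing, smooth diffeomorphism of $\R$. Define $g_\lambda\in C^1(\R)$ by
$$g_\lambda(G(t)):=\frac{|t|^{p-2}t-\lambda t}{G'(t)} .$$
Since $G'(u)\Delta G(u)=\Delta u+\Delta(u^2)u$, a function $u\in C^2$ solves Eq.~\eqref{eq} if and only if $v=G(u)$ solves
\begin{equation}\label{dual}
-\Delta v=g_\lambda(v).
\end{equation}
We have $g_\lambda(0)=0$ and $|g_\lambda(s)|\le K(1+|s|^{(p-2)/2})$, where $\frac{p-2}2<2^*-1$. Two standard facts follow; see \cite{GT}.
\begin{itemize}
\item[(R)] Every weak solution $v\in H^1_{\rm loc}(\R^N)$ of Eq.~\eqref{dual} is of class $C^2$. This is the usual bootstrap for a $C^1$ nonlinearity of subcritical growth.
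\item[(S)] If $u_1\ge u_2$ are $C^2$ solutions of Eq.~\eqref{eq} with the same $\lambda$ in a connected open set, then $u_1>u_2$ or $u_1\equiv u_2$ there. Indeed, $w=G(u_1)-G(u_2)\ge0$ solves $-\Delta w=b(x)w$ with $b$ locally bounded, and the strong maximum principle applies.
\end{itemize}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

\subsection{The Pohozaev constraint}

The dilation $(t\star u)(x):=t^{N/2}u(tx)$, $t>0$, preserves $D_a$ and $\mS_a$. For $u\in D_a\setminus\{0\}$ the numbers $A=A(u)$, $V=V(u)$, $B=B(u)$ are positive, and
\begin{equation}\label{fibre}
I(t\star u)=\frac{t^2}2A+t^{N+2}V-\frac{t^\sigma}pB,\qquad P(t\star u)=t\frac{d}{dt}I(t\star u).
\end{equation}
Because $\sigma>N+2$, the function $t^{-\sigma}P(t\star u)$ decreases strictly from $+\infty$ to $-\sigma B/p$. Hence it has a unique zero $t_u$, and
$$J(u):=\max_{t>0}I(t\star u)=I(t_u\star u).$$
Both $t_u$ and $J(u)$ are continuous functions of $(A,V,B)\in(0,\infty)^3$. By Eq.~\eqref{fibre}, $J$ is nondecreasing in $A$ and $V$ and nonincreasing in $B$. As $t_u\star u\in\mP_a$ and $J=I$ on $\mP_a$,
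\begin{equation}\label{minmax}
M_a=\inf_{D_a\setminus\{0\}}J,\qquad \inf_{\mP\cap\mS_a}I=\inf_{\mS_a}J .
\end{equation}

\subsection{Properties of $M_a$}

\begin{lemma}\label{exist}
For every admissible $a$ we have $M_a>0$, and there is a minimizer for $M_a$.
\end{lemma}

\begin{proof}
On $\mP_a$ we have
$$I=I-\tfrac1\sigma P=\big(\tfrac12-\tfrac1\sigma\big)A+\big(1-\tfrac{N+2}\sigma\big)V\ge c(A+V),$$
and, by Lemma \ref{GN}, $A+V\le\frac\sigma pB\le K(A+V)^\gamma$. So $A+V$, $B$ and $I$ have positive lower bounds on $\mP_a$, and $A+V$ is bounded along minimizing sequences.

Let $u^*$ be the Schwarz symmetrization of $|u|$. The P\'olya--Szeg\H{o} inequality for $|u|$ and for $u^2$ gives $A(u^*)\le A(u)$ and $V(u^*)\le V(u)$, while Lebesgue norms are preserved. Thus $J(u^*)\le J(u)$. Symmetrizing and then dilating, we obtain a minimizing sequence $u_n\in\mP_a$ of nonnegative, radially nonincreasing functions.

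Fix $4+\frac4N<q_1<p<q_2<2\cdot2^*$. By Lemma \ref{GN}, $(u_n)$ is bounded in $L^{q_1}$ and in $L^{q_2}$. Monotonicity then gives
$$u_n(x)\le K\min\{|x|^{-N/q_1},|x|^{-N/q_2}\}\in L^p(\R^N).$$
By Helly's theorem and dominated convergence, a subsequence converges a.e.\ and in $L^p$ to some $u$. The lower bound on $B$ shows that $u\ne0$. The bounded sequences $\nabla u_n$ and $\nabla(u_n^2)$ converge weakly in $L^2$ to $\nabla u$ and $\nabla(u^2)$, and $u\in D_a$ by Fatou's lemma. For each $t>0$, Eq.~\eqref{fibre} yields
$$I(t\star u)\le\liminf_{n\to\infty}I(t\star u_n)\le\lim_{n\to\infty}J(u_n)=M_a .$$
Hence $t_u\star u$ is a minimizer.
\end{proof}

\begin{lemma}\label{level}
Let $\alpha:=\frac{N(p-4)}2-2>0$ and $\beta:=p-\frac{N(p-4)}2>0$.
\begin{itemize}
\item[(i)] If $0<b<a<\infty$, then $M_a\le M_b\le(a/b)^{\beta/\alpha}M_a$. In particular $a\mapsto M_a$ is continuous on $(0,\infty)$.
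\item[(ii)] If $0<a<\infty$, then $\inf_{\mP\cap\mS_a}I=M_a$. So the energy ground states of mass $a$ are the minimizers for $M_a$ that lie in $\mS_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in D_a\setminus\{0\}$.

(i) The first inequality holds because $D_b\subset D_a$. For the second, put $s:=(a/b)^{1/\alpha}>1$ and $w(x):=s\,u(s^{(p-4)/2}x)$. Then
$$\|w\|_2^2=s^{-\alpha}\|u\|_2^2\le b,\quad A(w)=s^{\beta-2}A(u),\quad V(w)=s^\beta V(u),\quad B(w)=s^\beta B(u).$$
Thus $M_b\le J(w)\le s^\beta J(u)$. Take the infimum over $u$.

(ii) Choose $\eta\in C_0^\infty(\R^N)$ with $\|\eta\|_2^2=a-\|u\|_2^2$, and let $w_t:=\big(u^2+(t\star\eta)^2\big)^{1/2}$. Then $\|w_t\|_2^2=a$ and $B(w_t)\ge B(u)$. The inequality $|\nabla w_t|^2\le|\nabla u|^2+|\nabla(t\star\eta)|^2$ and the triangle inequality for $\nabla(w_t^2)$ give
$$A(w_t)\le A(u)+t^2A(\eta),\qquad V(w_t)^{1/2}\le V(u)^{1/2}+t^{(N+2)/2}V(\eta)^{1/2}.$$
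So $w_t\in\mS_a$ and $\limsup_{t\to0}J(w_t)\le J(u)$. Now use Eq.~\eqref{minmax} and $\mS_a\subset D_a$.
\end{proof}

\subsection{The Lagrange multiplier and the shape of minimizers}

\begin{lemma}\label{EL}
Let $a$ be admissible and let $u$ be a minimizer for $M_a$. Then $u\in C^2(\R^N)$, and $u$ solves Eq.~\eqref{eq} with some $\lambda\ge0$. If $a=\infty$ or $\|u\|_2^2<a$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Let $T$ be the vector space of bounded, compactly supported $\phi\in H^1(\R^N)$ with $u\nabla\phi\in L^2$. It contains $C_0^\infty(\R^N)$. For $\phi\in T$ put $u_s:=u+s\phi$. In
$$u_s\nabla u_s=u\nabla u+s(u\nabla\phi+\phi\nabla u)+s^2\phi\nabla\phi$$
every term lies in $L^2$. Hence $A(u_s)$, $V(u_s)$ and $B(u_s)$ are $C^1$ functions of $s$, and
$$L(\phi):=\frac{d}{ds}I(u_s)\Big|_{s=0}=\int_{\R^N}\Big((1+2u^2)\nabla u\cdot\nabla\phi+2u|\nabla u|^2\phi-|u|^{p-2}u\phi\Big).$$
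Also $t_s:=t_{u_s}\to t_u=1$ as $s\to0$. If $u_s\in D_a$ for all small $s>0$, then Eqs.~\eqref{minmax} and \eqref{fibre} give
$$0\le J(u_s)-J(u)\le I(t_s\star u_s)-I(t_s\star u)=s\big(L(\phi)+o(1)\big),$$
so that $L(\phi)\ge0$.

If $a=\infty$ or $\|u\|_2^2<a$, this applies to every $\phi\in T$. Then $L=0$, and we set $\lambda=0$. Otherwise it applies whenever $\ell(\phi):=\int u\phi<0$. Fix $\phi_0\in T$ with $\ell(\phi_0)=-1$ and set $\lambda:=L(\phi_0)\ge0$. For $\phi\in T$ and $\varepsilon>0$, the functional $\ell$ takes the value $-\varepsilon$ at $\phi+(\ell(\phi)+\varepsilon)\phi_0$. Hence $L(\phi)+\lambda(\ell(\phi)+\varepsilon)\ge0$. Let $\varepsilon\to0$ and use both $\phi$ and $-\phi$. In either case we obtain
\begin{equation}\label{weak}
L(\phi)+\lambda\int_{\R^N}u\phi=0\qquad\text{for all }\phi\in T .
\end{equation}

The function $v:=G(u)$ belongs to $H^1_{\rm loc}$, since $|v|\le|u|+u^2$ and $|\nabla v|^2=(1+2u^2)|\nabla u|^2$. For $\zeta\in C_0^\infty(\R^N)$, the function $\phi:=\zeta/G'(u)$ belongs to $T$, because
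$$\nabla\phi=\frac{\nabla\zeta}{G'(u)}-\frac{2u\zeta\nabla u}{G'(u)^3}\qquad\text{and}\qquad G'(u)\ge\max\{1,|u|\}.$$
With this $\phi$, the terms containing $|\nabla u|^2$ cancel in Eq.~\eqref{weak}, which becomes $\int\nabla v\cdot\nabla\zeta=\int g_\lambda(v)\zeta$. By (R), $v\in C^2$. So $u\in C^2$, and $u$ solves Eq.~\eqref{eq}.
\end{proof}

\begin{lemma}\label{shape}
For every admissible $a$, every minimizer $u$ for $M_a$ is bell-shaped.
\end{lemma}

\begin{proof}
The function $|u|$ is also a minimizer, hence a $C^2$ solution. Comparing it with $0$ by (S), we get $|u|>0$. After a change of sign, $u>0$.

Let $H$ be an open half-space. For a function $f$, let $\bar f$ denote its reflection in $\partial H$. Define
$$w:=\max\{u,\bar u\}\ \text{ in }H,\qquad w:=\min\{u,\bar u\}\ \text{ in }\R^N\setminus H .$$
This function is locally Lipschitz. At almost every pair of mirror points, $(w,|\nabla w|)$ takes the same two values as $(u,|\nabla u|)$, possibly exchanged. So $w$ has the same $A$, $V$ and Lebesgue norms as $u$, and it is a minimizer. By Lemma \ref{EL}, both $w$ and $\bar w$ are $C^2$ solutions of Eq.~\eqref{eq}, with one and the same multiplier. In $H$ we have $w-\bar w=|u-\bar u|\ge0$. By (S), $u-\bar u$ vanishes either everywhere or nowhere in $H$. As $H$ is connected,
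\begin{equation}\label{sign}
\operatorname{sign}(u-\bar u)=\operatorname{sign}\Big(\int_Hu^p-\int_{\R^N\setminus H}u^p\Big)\quad\text{at every point of }H .
\end{equation}

Translate $u$ so that each coordinate hyperplane bisects $\int u^p$. By Eq.~\eqref{sign}, $u$ is even in each variable, so $u(-x)=u(x)$. Then every hyperplane through the origin bisects $\int u^p$. By Eq.~\eqref{sign} again, $u$ is symmetric in all these hyperplanes, that is, radial. Finally, for $0\le r<r'$ the half-space $\{x_1<\frac{r+r'}2\}$ carries more than half of $\int u^p$, and Eq.~\eqref{sign} gives $u(re_1)>u(r'e_1)$.
\end{proof}

\begin{lemma}\label{lambda0}
Let $a$ be admissible and let $u$ be a minimizer for $M_a$ with multiplier $\lambda=0$. Then $N\ge5$ and $u=\pm u_0(\cdot-y)$ for some $y\in\R^N$.
\end{lemma}

\begin{proof}
By Lemma \ref{shape} we may assume that $u$ is positive and radially decreasing. If $N\ge5$, then $u=u_0$ by Proposition \ref{zero}.

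Suppose that $N\le4$, so that $a<\infty$. We use the radial form of a well-known Liouville argument (compare \cite[Lemma A.2]{Ikoma}). The function $v=G(u)$ satisfies $-(r^{N-1}v')'=r^{N-1}g_0(v)>0$ for $r>0$, and $v'(0)=0$. Thus $-v'(r)\ge cr^{1-N}$ for $r\ge1$, and
$$G'(u(0))\,u(r)\ge v(r)\ge v(r)-v(2r)\ge 2^{1-N}c\,r^{2-N}\qquad(r\ge1).$$
Since $\int_1^\infty r^{3-N}dr=\infty$, this contradicts $u\in L^2(\R^N)$.
\end{proof}

Set $a^*:=\infty$ if $N\le4$, and $a^*:=a_0$ if $N\ge5$.

\begin{corollary}\label{below}
Let $0<a<a^*$. Energy ground states of mass $a$ exist, and each of them is bell-shaped and solves Eq.~\eqref{eq} with some $\lambda>0$. Moreover $M_b>M_a$ for $0<b<a$.
\end{corollary}

\begin{proof}
Minimizers for $M_a$ exist and are bell-shaped, by Lemmas \ref{exist} and \ref{shape}. None of them has $\lambda=0$, by Lemma \ref{lambda0} and because $u_0\notin D_a$ when $N\ge5$. By Lemma \ref{EL}, they all have $\lambda>0$ and lie in $\mS_a$. By Lemma \ref{level}(ii), they are exactly the energy ground states of mass $a$. A minimizer for $M_b$ belongs to $\mP_a$ but not to $\mS_a$. It is therefore not a minimizer for $M_a$, which means that $M_b>M_a$.
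\end{proof}

\subsection{The case $1\le N\le4$ and proof of Theorem \ref{th1}}

Part (i) is contained in Lemma \ref{level}(i). Since $a^*=\infty$, Corollary \ref{below} gives (ii) and (iii). \qed

\subsection{The case $N\ge5$ and proof of Theorem \ref{th2}}

Lemma \ref{level}(i) gives (i). Corollary \ref{below} gives (iii), and also the strict decrease of $M_a$ on $(0,a_0)$. This extends to $(0,a_0]$ because $M_a$ is nonincreasing.

Now take $a=\infty$. A minimizer for $M_\infty$ exists by Lemma \ref{exist}, and every such minimizer has $\lambda=0$ by Lemma \ref{EL}. By Lemma \ref{lambda0} and the invariance of the problem under translations and change of sign, the set of minimizers for $M_\infty$ is
$$\mathcal U:=\{\pm u_0(\cdot-y):y\in\R^N\}\subset\mS_{a_0}.$$
For $a_0\le a<\infty$ we have
$$\mathcal U\subset\mP_a\subset\mP_\infty .$$
Hence $M_a=M_\infty$, which completes (ii), and the set of minimizers for $M_a$ is again $\mathcal U$. By Lemma \ref{level}(ii), the set of energy ground states of mass $a$ is $\mathcal U\cap\mS_a$. This is $\mathcal U$ if $a=a_0$ and is empty if $a>a_0$, which proves (iv) and (v). \qed

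\end{document}
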